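# Resolving the Domains of Chimera States via Fourier Analysis and Run Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a chimera state, identical oscillators split into coherent and incoherent domains. Recent classifiers cluster the total variations of Fourier features over a parameter sweep; they have no error bound and return neither the number nor the size of the domains. In this work, we show that no rule based on those variations can count the domains, and we introduce one that can. It uses the Fourier features of a single trajectory and needs no user-defined coherence threshold. Under explicit hypotheses on the spatial profiles, we prove that it finds the type of the state and the number of domains, with an error bound valid at finite size $N$. It also finds the domain sizes, with a mean error that does not grow with $N$. The shortest coherent domain it resolves is asymptotically optimal, including the constant, and the separation of scales it needs is optimal within a factor of four. We verify the hypotheses for two families of solutions of a ring of Rayleigh oscillators. One consists of stable chimera death states with prescribed domains, whose existence we prove.

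## I. Introduction

Networks of identical oscillators can break their symmetry and form ordered and disordered regions side by side. Such patterns were described by Kuramoto and Battogtokh [1] and named chimera states by Abrams and Strogatz [2]. Many kinds are now known, among them amplitude-mediated chimeras [3], amplitude chimeras and chimera death [4], and phase chimeras [5].

Recognizing these states in data is still difficult. The strength of incoherence and the discontinuity measure [6] detect and count domains, once a threshold and a bin size have been chosen. The measure of Kemeth *et al.* [7] thresholds the local curvature and estimates the total coherent fraction, but it does not count domains. Other procedures locate domains through the local order parameter or the mean phase velocities [8, 9], or separate regimes by thresholding recurrence measures [10]. To our knowledge, none of them comes with a bound on the probability of a wrong answer.

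A different strategy starts from the normalized total variations of amplitude, phase and frequency [11]. Jenifer *et al.* [12] applied hierarchical clustering to these three numbers and separated ordered, chimera and disordered states. Tchinda Djeudjo *et al.* [13], whose work is the closest to ours, used two rounds of $k$-means to remove the remaining threshold and to distinguish phase chimeras from amplitude-mediated ones. Both methods need a data set of many simulations and are supported by numerical evidence. The authors of [13] leave open how to determine the number and the size of the regular regions.

In this work, we solve that problem for a class of profiles defined in Sec. III B. The total variation is the average of the increments between adjacent nodes, whereas we use the order in which small and large increments occur. Two things must then be learned from the data: what "small" means, and how long a stretch of small increments can be by accident. We learn the first from a plateau across scales and the second from a gap in the list of stretch lengths. We prove an error bound for the resulting classifier and lower bounds that hold for every classifier. All our results are analytical; we report no simulations.

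Several ingredients have a history. The logarithmic length of accidental runs is the Erdős–Rényi law [14], and tests based on long runs are well established when the null law is known [15]. Localization errors independent of the sample size are familiar from change-point theory [16]. Preferring structures that survive across scales is the idea of persistence [17], and our lower bounds use standard testing arguments [18]. Our gap rule needs neither the law of the incoherent domains nor their stationarity.

Section II recalls the model. Section III presents the method, its guarantee and its application. Section IV examines the limits of current metrics and of any possible one, and Sec. V concludes. The longer proofs are in the Appendices.

## II. The model

As in [13, 19], we place $N$ Rayleigh oscillators on a ring and couple each to $p$ neighbors on either side, with $2p<N$. With $z_i=(x_i,y_i)^\top$ and linear coupling, the equations are

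$$
\dot z_i=\begin{pmatrix}\omega y_i\\-\omega x_i+\Delta(1-y_i^2)y_i\end{pmatrix}+\frac{\varepsilon}{2p}\,\mathbf\Phi\sum_{j=i-p}^{i+p}(z_j-z_i).\tag{1}
$$

Here $\omega,\Delta,\varepsilon>0$, indices are taken modulo $N$, and $\mathbf\Phi$ is a real $2\times2$ matrix. The main example of [13] is

$$
\mathbf\Phi_{xx}=\begin{pmatrix}1&0\\1&0\end{pmatrix}.
$$

The method itself uses only the ring geometry. Equation (1) enters in Sec. III C.

## III. A method to resolve chimera states

The windowed Fourier analysis of [12, 13] assigns to each signal $y_i(t)$ a baseline $a_{0,i}$, an amplitude $a_i$, a frequency $\Omega_i$ and a phase $\theta_i$. For a node at rest we set $a_i=\Omega_i=\theta_i=0$.

We call *bond* $i$ the pair of nodes $(i,i+1)$, and we measure lengths in bonds. With $R=\max_{i,t}|y_i(t)|$, the four dimensionless increments on bond $i$ are

$$
\frac{|a_{0,i+1}-a_{0,i}|}{2R},\qquad\frac{|a_{i+1}-a_i|}{2R},\qquad\frac{|\Omega_{i+1}-\Omega_i|}{\max_j\Omega_j},\qquad\frac{\|\theta_{i+1}-\theta_i\|}{\pi},\tag{2}
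$$

where $\|\cdot\|$ is the distance on the circle and $0/0=0$. We treat the features separately and write $d_i$ for the increments of any one of them. Up to units, the normalized total variation is $V=N^{-1}\sum_id_i$.

### A. Run and plateau analysis

The method involves one integer $g\ge1$, which sets the confidence level and can be fixed from $N$ alone. The choice $g=\lceil\sqrt N\rceil$ favors confidence, while $g=\lceil\sqrt{\ln N}\rceil$ favors resolution.

At a level $\tau$, a bond is *rough* if $d_i>\tau$ and *quiet* otherwise. A *run* is a maximal arc of quiet bonds. Let $n=\lceil\log_2N\rceil$. We perform Steps 1 and 2 at each of the levels $\tau=2^{-1},\dots,2^{-n}$.

**Step 1 (first gap).** If no bond is rough, the ring is one coherent domain. Otherwise, set

$$
\hat\ell=\min\{\ell\in\mathbb Z_{\ge0}:\text{ no run has length in }(\ell,\ell+g]\}.\tag{3}
$$

The runs longer than $\hat\ell$ are retained as the coherent domains.

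**Step 2 (separating arcs).** An arc between consecutive coherent domains is a *wall* if its length is at most $g$, and an incoherent domain otherwise. If Step 1 gives no coherent domain, the ring is one incoherent domain.

**Step 3 (longest plateau).** A *plateau* is a maximal string of consecutive levels with the same numbers of coherent domains, incoherent domains and walls. Return the partition found at the central level of the longest plateau, breaking ties arbitrarily.

The type of the state is then read from Table I, which replaces the "large" and "small" variations of [13] with the presence or absence of domains.

**Table I.** Classification from the four partitions. A feature is *split* if it has both coherent and incoherent domains. The first row that applies is used; other combinations are reported as found.

| State | Condition |
|---|---|
| Incoherent | some feature has no coherent domain |
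| Coherent | no wall and no incoherent domain |
| Cluster or solitary | walls, but no incoherent domain |
| Chimera death | $a\equiv0$ and $a_0$ split |
| Phase chimera | $\theta$ split; $a$, $\Omega$ not |
| Amplitude chimera | $a$ split; $\theta$, $\Omega$ not |
| Phase-amplitude chimera | $a$, $\theta$ split; $\Omega$ not |
| Amplitude-mediated chimera | $a$, $\theta$, $\Omega$ split |

### B. Accuracy of the classification

To speak of errors we must say what the true domains are. The increments may be random, for instance through the initial conditions, while the arcs below are fixed.

**Definition.** Let $0\le\eta<\delta$, $0<q<1$ and $A\ge1$.

- A *coherent domain* is an arc on which $d_i\le\eta$.
- A *wall* is an arc of at most $g$ bonds whose first and last bonds have $d_i>\delta$.
- An *incoherent domain* is an arc with the following property. Number its bonds $1,\dots,m$ clockwise, take any $\tau\in[\eta,\delta]$, and put $b_i=1$ if $d_i>\tau$ and $b_i=0$ otherwise. Then, for $0\le t<t+k\le m$,

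$$
\mathbb P(b_{t+1}=\dots=b_{t+k}=0\mid b_1,\dots,b_t)\le Aq^k.\tag{4}
$$

A *pattern* is a partition of the ring in which coherent domains alternate with arcs that are walls or incoherent domains. The whole ring may also be one coherent domain, or one incoherent domain. In the latter case, (4) is required for every choice of the first bond.

Condition (4) says that long quiet stretches are exponentially unlikely. Suppose that the features of the nodes are independent and that each lies within distance $\delta$ of any given value with probability at most $q$. Conditioning on one node after another then gives (4) with $A=1$. If $u$ of the bonds are left unconstrained, it holds with $A=q^{-u}$. The laws may be discrete and may change from node to node, and different domains may depend on each other arbitrarily.

The longest accidental run has length of order at most

$$
\lambda=\left\lceil\frac{\ln N}{\ln(1/q)}\right\rceil .
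$$

**Theorem 1.** *Consider a pattern with $J$ incoherent domains on a ring with $N\ge\lambda+2g$. Assume that:*

*(L) each coherent domain has at least $\lambda+2g$ bonds, and each incoherent domain at least $3g$;*

*(S) more than half of the $n$ levels lie in $[\eta,\delta]$.*

*Set*

$$
\beta=Aq^g\,[\,1+J(\lambda+g+2)\,].\tag{5}
$$

*Then there is an event $\mathcal G$, of probability at least $1-n\beta$, on which:*

1. *the numbers of coherent domains, incoherent domains and walls are returned exactly;*
2. *each wall is located exactly;*
3. *each returned coherent domain contains the true one and exceeds it by fewer than $g$ bonds at either end.*

*Moreover, the excess $e$ at any given end satisfies $\mathbb P(\mathcal G,\ e\ge k)\le Aq^k$ for all $k\ge1$.*

The proof is in Appendix A. Its main point is that accidental runs rarely leave a gap in the list of lengths. For a gap to open above $\ell$, the *first* run of a domain to exceed $\ell$ must continue for $g$ more bonds. This has probability at most $Aq^g$, however long the domain is.

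The method is told none of $\eta$, $\delta$, $q$, $A$ or $J$. Theorem 1 has three immediate consequences.

*Size.* Summing the tail bound at both ends, the expected error on the size of a domain, restricted to $\mathcal G$, is at most $2Aq/(1-q)$ bonds for every $N$.

*Type.* If all four features satisfy the hypotheses, each with its own pattern, Table I gives a wrong type with probability at most the sum of the four values of $n\beta$.

*Resolution.* Fix $q$, $A$ and $J$, and take $g=\lceil\sqrt{\ln N}\rceil$. Then $n\beta=O(q^{\sqrt{\ln N}}\ln^2N)\to0$, and (L) admits coherent domains of length

$$
(1+o(1))\,\frac{\ln N}{\ln(1/q)}.\tag{6}
$$

Condition (S) is a separation of scales. It holds whenever

$$
2^{-n}\le\eta<\delta\le\tfrac12\qquad\text{and}\qquad\delta/\eta\ge2^{n/2+1},\tag{7}
$$

because a closed interval of length $n/2+1$ contains more than $n/2$ integers. A ratio $\delta/\eta\ge3\sqrt N$ is enough, and a smooth profile next to disorder of order one has a ratio of order $N$. Under (S), the middle one of the $n$ levels would also work. Step 3 goes further: the proof applies, without (S), whenever the levels in $[\eta,\delta]$ make up more than half of the selected plateau.

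The interfaces need not be sharp. Suppose that the phases are independent and that, $k$ bonds from the nearest interface, the increments on the coherent side are at most $C(Nk)^{-1/2}$ and the phase densities on the incoherent side are at most $C(N/k)^{1/2}$. These are the square-root laws of the continuum description of the classical chimera [1, 2]. Assign $w=\lceil12\pi C^2\sqrt N\rceil$ bonds on both sides of each interface to the incoherent domain and leave them unconstrained. We obtain a pattern with

$$
\eta=\frac{C}{\sqrt{Nw}},\qquad\delta=\frac{1}{4\pi C}\sqrt{\frac wN},\qquad q=\frac12,\qquad A=2^{4w},
$$

and (7) holds for large $N$. For domains of length proportional to $N$ and $g=\lceil N^{2/3}\rceil$, the failure probability tends to zero.

### C. Application to the Rayleigh ring

We now verify the hypotheses for two families of solutions of Eq. (1). Both are labeled by a sequence of signs $s\in\{-1,1\}^N$. The first consists of attractors.

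**Theorem 2.** *Let $\mathbf\Phi=\mathbf\Phi_{xx}$ and $r=\lceil N/(2p)\rceil$, and assume*

$$
\frac\omega\Delta\left(1+7r^{5/2}\,\frac\omega\varepsilon\right)\le\frac1{25}.\tag{8}
$$

*For every $s$ with $|\sum_is_i|\le N/15$, Eq. (1) has an exponentially stable equilibrium such that*

$$
\frac45\le s_iy_i\le\frac98\ \text{ for all }i,\qquad|y_{i+1}-y_i|\le\frac1{10p}\ \text{ whenever }s_{i+1}=s_i.\tag{9}
$$

The proof is in Appendix B. Thus the ring supports stable chimera death with any nearly balanced arrangement of domains. Condition (8) holds, for example, for $N=200$, $p=50$, $\Delta=\varepsilon=1$ and $\omega=0.02$.

Coding steady states by symbol sequences is classical for weakly coupled bistable units [20] and underlies the link between chimeras and spatial chaos [21]. Multi-cluster oscillation death in Stuart–Landau rings is analyzed in [22]. Here an isolated unit has no stable equilibrium, so the states (9) do not arise by continuing stable uncoupled ones.

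The second family consists of time-dependent solutions over a finite interval. It requires no condition on $\omega$, $\Delta$, $\varepsilon$ or $\mathbf\Phi$.

**Proposition 1.** *Fix $\omega$, $\Delta$, $\varepsilon$, $\mathbf\Phi$ and $T>0$. There are constants $\kappa,C,\delta>0$, independent of $N$, $p$ and $s$, with the following property. Let $p\ge\kappa\sqrt N$, let $s$ be nonconstant, and let $z_i(0)=s_i(1,-1)^\top$. At any time $t\in[0,T]$, the increments*

$$
d_i=\frac{|z_{i+1}(t)-z_i(t)|}{2\max_j|z_j(t)|}
$$

*satisfy $d_i\le C/p$ if $s_{i+1}=s_i$, and $d_i>\delta$ otherwise. Condition (S) holds with $\eta=C/p$.*

The proof is in Appendix C. In this case the method is applied to the full state rather than to a single Fourier feature.

Now fix an arrangement of domains satisfying (L) with $q=1/2$. Give $s$ a fixed constant value on each coherent domain, and draw fair independent signs at the interior nodes of each incoherent domain.

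**Corollary.** *The conclusions of Theorem 1 hold with probability at least $1-\beta$, with $q=1/2$ and $A=2$, for the solutions of Proposition 1. They also hold for the baseline of the equilibria of Theorem 2 when $p\ge\sqrt{N/32}$, with the probability of $|\sum_is_i|>N/15$ added to $\beta$.*

*Proof.* For the equilibria, $a_{0,i}=y_i$ and $4/5\le R\le9/8$. By (9), $d_i\le1/(16p)$ between equal signs and $d_i\ge32/45$ between opposite signs. Take $\eta=1/(16p)$ and $\delta=1/2$. The number of levels in $[\eta,\delta]$ is $\min\{n,\lfloor\log_2(16p)\rfloor\}$, and

$$
\lfloor\log_2(16p)\rfloor>3+\log_2p\ge\tfrac12(1+\log_2N)>\tfrac n2 .
$$

So (S) holds. In both families, at every level in $[\eta,\delta]$, the rough bonds are exactly the sign changes. In an incoherent domain all the $b_i$ but the last are fair and independent, which gives (4) with $A=2$. Since the $b_i$ are the same at all these levels, the union bound that produces the factor $n$ is not needed. ∎

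As an illustration, take $N=200$ as in [13], $g=15$, and four alternating domains of 50 bonds. Draw the signs on one half of the ring and impose $s_{i+100}=-s_i$, so that $\sum_is_i=0$. This is allowed because (4) concerns one domain at a time. Then $\lambda=8$, $J=2$ and $\beta=102/2^{15}$. For every $p\ge3$ satisfying (8), the method identifies chimera death with exactly two coherent domains with probability above $0.996$.

## IV. Limits of current metrics and of any classifier

The information recovered above is absent from the total variations, whichever clustering algorithm is applied to them.

**Proposition 2.** *Let $K\ge1$ and let $N$ be a multiple of $8K$. There are an entirely incoherent pattern and a phase chimera with $K$ coherent domains that both have $V(a)=V(\omega)=0$ and $V(\theta)=1/4$ with probability one. Hence no function of the three variations can count domains, or always distinguish a chimera from an incoherent state.*

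*Proof.* Take equal amplitudes and frequencies, and phases in $\{0,\pi\}$. For the first pattern, divide the ring into blocks of four bonds and put one phase jump at a random place in each block. For the second, divide it into $2K$ equal arcs and keep the phase constant on every other arc. In the remaining arcs, put one jump at random in each block of two bonds.

Both profiles have $N/4$ jumps. This number is even, so they close on the ring, and $V(\theta)=1/4$. No incoherent domain contains seven consecutive quiet bonds, so (4) holds with $\eta=0$, $\delta=q=1/2$ and $A=2^6$. ∎

The loss also occurs within the model: the three variations vanish on all the attractors of Theorem 2, whatever their domains.

Local measures that ignore accidental runs have a related defect. For a ring of fair independent signs, the curvature vanishes wherever three consecutive signs agree. The coherent fraction $g_0$ of [7] therefore tends to $1/4$, a value that signals a chimera, although the ring is entirely incoherent.

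We next show that the requirements of Theorem 1 are close to the best possible. A *rule* is any function of the complete profile, possibly randomized.

**Theorem 3.**

*(a) Scales. For $n\ge3$, replace the ratio $2^{n/2+1}$ in (7) with $2^{n/2-1}$. Then one and the same random profile is entirely coherent for one allowed pair $(\eta,\delta)$ and entirely incoherent for another. Every rule that is not told the pair errs with probability at least $1/2$ in one of the two cases.*

*(b) Lengths. Fix $q,c\in(0,1)$. Consider the patterns with $\eta=0$, $\delta=1/2$ and $A=1$ that have either no coherent domain or a single one of length $\ell=\lfloor(1-c)\ln N/\ln(1/q)\rfloor$. Every rule, even if told these parameters, miscounts the coherent domains of one such pattern with probability at least $1/2-o(1)$.*

*(c) Boundaries. Fix $k\ge0$ and the same $\eta$, $\delta$, $q$, $A$. For large $N$, every rule misplaces a boundary by more than $k$ bonds with probability at least $q^{2k+1}/2$, for some pattern whose domains have length proportional to $N$.*

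*Proof.* (a) Let $h=2^{-n/2}$, and let the phases be $0$ or $\pi h$, independently and with equal probabilities. Then $d_i\in\{0,h\}$. The ring is coherent for $(\eta,\delta)=(h,1/2)$. It is incoherent, with $q=1/2$ and $A=2$, for $(\eta,\delta)=(2^{-n},h/2)$. Both pairs have ratio $2^{n/2-1}$.

(b) Let $b_1,\dots,b_{N-2}$ be independent, with $\mathbb P(b_i=0)=q$. Starting from $\theta_1=0$, let the phase switch between $0$ and $2\pi/3$ across each bond with $b_i=1$, and set $\theta_N=4\pi/3$. The last two bonds are always rough, and this law $\mathbb P_0$ is entirely incoherent with $A=1$.

Choose $B=\lfloor(N-2)/\ell\rfloor$ disjoint arcs of length $\ell$ among the first $N-2$ bonds. Let $\mathbb P_j$ be the law in which the $j$th arc is forced to be quiet, so that it is a coherent domain. The mixture $\bar{\mathbb P}=B^{-1}\sum_j\mathbb P_j$ has density

$$
X=\frac{q^{-\ell}}{B}\sum_{j=1}^B\mathbf 1\{\text{arc }j\text{ is quiet}\}
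$$

with respect to $\mathbb P_0$. Under $\mathbb P_0$ the terms are independent, so $X$ has mean $1$ and variance at most $1/(Bq^\ell)\le N^{1-c}/B\to0$. The total variation distance $\frac12\mathbb E_0|X-1|$ therefore tends to zero. Hence the error probabilities under $\mathbb P_0$ and $\bar{\mathbb P}$ add up to at least $1-o(1)$.

(c) Use the same construction with two forced arcs that have the same left end and lengths $\lfloor N/2\rfloor$ and $\lfloor N/2\rfloor+2k+1$. Call the laws $\mathbb P$ and $\mathbb P'$. The second is the first conditioned on an event of probability $q^{2k+1}$, so $\mathbb P(E)\ge q^{2k+1}\mathbb P'(E)$ for every event $E$.

Let $E$ be the event that the estimate lies within $k$ bonds of the right end of the longer arc. If $\mathbb P'(E)\le1/2$, the claim holds for $\mathbb P'$. Otherwise it holds for $\mathbb P$, under which $E$ is an error. ∎

Part (a) quantifies the observation of [7] that coherence must be judged against some scale. Part (b) shows that (6) is optimal, including its constant, so that not knowing $q$ costs nothing at leading order. Part (c) shows that the tail of the boundary error cannot decay faster than exponentially.

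## V. Conclusion

We have introduced a classifier that reads the type of a chimera state, and the number, position and size of its domains, from the Fourier features of one trajectory. For the patterns of Sec. III B, this settles the problem left open in [13], with an explicit error bound and asymptotically optimal resolution. No processing of the three total variations can do the same. We have also proved that the Rayleigh ring has stable chimera death states with prescribed domains, to which the guarantee applies at $N=200$.

The results have limits. Theorem 2 requires $\Delta/\omega$ to be large, and the constants of Proposition 1 grow quickly with $T$. We have not proved (4) or (S) for the oscillating chimeras that form spontaneously at long times in the simulations of [13]. For those states the guarantee is conditional, and a numerical comparison remains to be made. Extending the gap rule to lattices and higher-order networks is another natural next step.

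## Appendix A: Proof of Theorem 1

Fix a level $\tau\in[\eta,\delta]$. We first show that Steps 1 and 2 give conclusions 1–3 with probability at least $1-\beta$. An entirely coherent ring has no rough bond and is always classified correctly. The entirely incoherent ring is treated separately below, so assume for now that there are coherent domains and separating arcs.

**Three unlikely events.** Call a run *inner* if it lies in an incoherent domain together with the two rough bonds that bound it.

Let $E_1$ be the event that some incoherent domain contains $\lambda+g$ consecutive quiet bonds. There are at most $N$ positions and $q^\lambda\le1/N$, so (4) gives $\mathbb P(E_1)\le Aq^g$.

Let $E_2$ be the event that, in some incoherent domain, the first $g$ or the last $g$ bonds are all quiet. Then $\mathbb P(E_2)\le2JAq^g$.

Let $E_3$ be the event that, for some $\ell\in\{0,\dots,\lambda-1\}$, some incoherent domain has an inner run longer than $\ell+g$ but no inner run with length in $(\ell,\ell+g]$.

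To bound $\mathbb P(E_3)$, fix $\ell$ and a domain with bonds $1,\dots,m$. Let $t_*$ be the first $t\ge\ell+2$ such that

$$
b_{t-\ell-1}=1,\qquad b_{t-\ell}=\dots=b_t=0 .
$$

Suppose that the event occurs for this $\ell$ and this domain. Then $t_*$ exists. The run containing $t_*$ is the long inner run or precedes it, so it is itself inner. Its length exceeds $\ell$, and therefore exceeds $\ell+g$. It follows that $t_*+g\le m$ and $b_{t_*+1}=\dots=b_{t_*+g}=0$.

The event $\{t_*=t\}$ depends only on $b_1,\dots,b_t$. By (4), the probability in question is thus at most $\sum_t\mathbb P(t_*=t)\,Aq^g\le Aq^g$. Summing over $\ell$ and the domains gives $\mathbb P(E_3)\le J\lambda Aq^g$, and so

$$
\mathbb P(E_1\cup E_2\cup E_3)\le Aq^g[1+J(\lambda+2)]\le\beta .
$$

**Correctness outside these events.** Every separating arc contains a rough bond, so the true coherent domains lie in distinct runs. By (L), these runs have length at least $\lambda+2g$.

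Call the other runs *accidental*. Each is either inner or contained in a wall. Their largest length $M$, set to $0$ if there is none, is therefore less than $\lambda+g$. No run has length in $(M,M+g]$, so $\hat\ell\le M$. Hence all the runs that contain true domains are retained.

Suppose that an accidental run is retained. By (3), its length exceeds $\hat\ell+g$. It is then too long to lie in a wall, so it is inner. Its length is less than $\lambda+g$, so $\hat\ell<\lambda$. Since no run has length in $(\hat\ell,\hat\ell+g]$, the event $E_3$ occurs, a contradiction.

The retained runs are thus exactly those that contain true domains. They stop at the end bonds of the walls, and they enter an incoherent domain by at most $g-1$ bonds. Each incoherent domain keeps at least $3g-2(g-1)>g$ bonds, so Step 2 labels every separating arc correctly.

**The entirely incoherent ring.** Number the bonds $1,\dots,N$. Define $E_1$ using all $N$ cyclic positions, and $E_3$ using the runs that contain neither bond $1$ nor bond $N$. Replace $E_2$ with the event that some arc of $g+1$ quiet bonds contains bond $1$ or bond $N$. There are $g+2$ possible arcs, so the three events have total probability at most $Aq^g(1+\lambda+g+2)=\beta$.

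Outside them, a rough bond exists because $N\ge\lambda+g$. A run through bond $1$ or bond $N$ has length at most $g$ and is not retained. No other run is retained, by the argument above.

**Selection of the level.** Let $\mathcal G$ be the event that Steps 1 and 2 succeed at all the levels in $[\eta,\delta]$. Then $\mathbb P(\mathcal G)\ge1-n\beta$. On $\mathcal G$, these levels are consecutive and belong to one plateau. By (S), that plateau is the longest and they fill more than half of it. They therefore include its central level, which proves conclusions 1–3.

Finally, the selected level is at most $\delta$ on $\mathcal G$. An excess $e\ge k$ thus forces $d_i\le\delta$ on the $k$ bonds at that end of the adjacent incoherent domain. By (4) with $\tau=\delta$, this has probability at most $Aq^k$. ∎

*Remark.* Symmetric initial data can produce an incoherent domain that is its own mirror image, for which (4) fails across the center. It is enough to assume (4) on each half, read from its outer end. Apply $E_1$ and $E_3$ to the halves. The run through the center is longer than $g$ only if one half ends with more than $g/2$ quiet bonds. The proof is otherwise unchanged, provided such a domain is counted twice in $J$ and adds $2Aq^{g/2}$ to $\beta$.

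## Appendix B: Stable chimera death with prescribed domains

We prove Theorem 2. Put $(Wv)_i=(2p)^{-1}\sum_{0<|k|\le p}v_{i+k}$, $L=I-W$ and $f(y)=y-y^3$, with $f$ acting componentwise. For $\mathbf\Phi_{xx}$, Eq. (1) reads

$$
\dot x=\omega y-\varepsilon Lx,\qquad\dot y=-\omega x+\Delta f(y)-\varepsilon Lx.\tag{B1}
$$

**A bound on the inverse of $L$.** Let $\sum_iv_i=0$ and $D(k)=\sum_i(v_{i+k}-v_i)^2$. The function $\sqrt D$ is even and subadditive, and

$$
v^\top Lv=\frac1{2p}\sum_{j=1}^pD(j),\qquad\sum_{k=0}^{N-1}D(k)=2N\|v\|_2^2 .
$$

For $1\le k\le p$, average the inequality $D(k)\le2D(j)+2D(k-j)$ over $j=1,\dots,p$. Each value of $|k-j|$ occurs at most twice, so

$$
D(k)\le\frac6p\sum_{j=1}^pD(j)=12\,v^\top Lv .
$$

Every shift of the ring is a sum of at most $r$ shifts of size at most $p$. Hence $D(k)\le12r^2v^\top Lv$ for all $k$, and summing over $k$ gives $\|v\|_2^2\le6r^2v^\top Lv$.

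Thus each $y$ with zero sum determines a unique $v$ with zero sum and $Lv=y$, and $\|v\|_2\le6r^2\|y\|_2$. The rows of $W$ have Euclidean norm $(2p)^{-1/2}$ and $v=y+Wv$. Therefore

$$
\|v\|_\infty\le\Big(1+6r^2\sqrt{N/(2p)}\Big)\|y\|_\infty\le7r^{5/2}\|y\|_\infty.\tag{B2}
$$

**Existence.** Let $\mathcal B=\{y:\sum_iy_i=0,\ \|y\|_\infty\le9/8\}$. For $y\in\mathcal B$, take $v$ as above and set

$$
u=\frac\omega\Delta\Big(y+\frac\omega\varepsilon v\Big).
$$

By (8) and (B2),

$$
\|u\|_\infty\le\frac\omega\Delta\Big(\|y\|_\infty+\frac\omega\varepsilon\|v\|_\infty\Big)\le0.045.\tag{B3}
$$

On the interval $I_i=s_i[4/5,9/8]$ we have $0.92\le-f'\le2.8$ and $f(s_i)=0$. Since $f$ is odd, $f(4/5)=0.288$ and $f(9/8)<-0.298$, the image $f(I_i)$ contains $[-0.28,0.28]$. For $|c|\le0.235$ there is therefore a unique $Y_i\in I_i$ with $f(Y_i)=u_i+c$. It is continuous in $(y,c)$ and strictly decreasing in $c$.

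At $c=0.235$ we have $f(Y_i)\ge0.19$, so $Y_i\le s_i-0.19/2.8<s_i-1/15$ and $\sum_iY_i<0$. In the same way, $\sum_iY_i>0$ at $c=-0.235$. Exactly one value $c(y)$ makes the sum vanish, and by uniqueness and compactness it depends continuously on $y$.

The map $y\mapsto Y$ is thus continuous from the compact convex set $\mathcal B$ to itself. By Brouwer's theorem it has a fixed point, for which $y_i\in I_i$ and $f(y_i)=u_i+c$. Set

$$
x_i=\frac\omega\varepsilon v_i+\frac{\Delta c}{\omega}.
$$

Then $\varepsilon Lx=\omega y$ and $\omega(x+y)=\Delta f(y)$, so $(x,y)$ is an equilibrium of (B1).

**Increments.** Let $s_{i+1}=s_i$. By the mean value theorem, $f(y_{i+1})-f(y_i)=-\gamma(y_{i+1}-y_i)$ with $\gamma\ge0.92$. Subtracting the two fixed-point equations and using $v=y+Wv$, we find

$$
-\Big[\gamma+\frac\omega\Delta+\frac{\omega^2}{\Delta\varepsilon}\Big](y_{i+1}-y_i)=\frac{\omega^2}{\Delta\varepsilon}\,\frac{v_{i+p+1}-v_{i-p}+v_i-v_{i+1}}{2p}.
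$$

By (B3), the right-hand side is at most $0.09/p$ in absolute value. Hence $|y_{i+1}-y_i|\le0.09/(0.92\,p)<1/(10p)$.

**Stability.** Let $G=\omega I+\varepsilon L$ and $H=\Delta\,\mathrm{diag}(3y_i^2-1)$. Both are symmetric and positive definite. The linearization of (B1) is

$$
\dot\xi=\omega\zeta-\varepsilon L\xi,\qquad\dot\zeta=-G\xi-H\zeta .
$$

The positive definite form $\mathcal E=\xi^\top G\xi/(2\omega)+|\zeta|^2/2$ satisfies

$$
\dot{\mathcal E}=-\frac\varepsilon\omega\,\xi^\top GL\,\xi-\zeta^\top H\zeta\le0,
$$

because $GL=\omega L+\varepsilon L^2$ is positive semidefinite. If $\dot{\mathcal E}$ vanishes along a solution, then $\zeta\equiv0$, hence $G\xi\equiv0$ and $\xi\equiv0$. By LaSalle's principle all solutions of the linear system tend to zero. All eigenvalues therefore have negative real part, and the equilibrium is exponentially stable. ∎

## Appendix C: Time-dependent solutions for a general coupling matrix

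We prove Proposition 1. Let $F_0$ be the uncoupled vector field in (1). Since $z\cdot F_0(z)\le\Delta|z|^2$, and the coupling term has norm at most $2\varepsilon\|\mathbf\Phi\|\max_j|z_j|$, Gronwall's inequality gives

$$
\max_j|z_j(t)|\le R_T:=\sqrt2\,e^{(\Delta+2\varepsilon\|\mathbf\Phi\|)T},\qquad0\le t\le T .
$$

Write $\dot z_i=F(z_i)+\varepsilon\mathbf\Phi h_i$, where

$$
F(z)=F_0(z)-\varepsilon\,\frac{2p+1}{2p}\,\mathbf\Phi z,\qquad h_i=\frac1{2p}\sum_{j=i-p}^{i+p}z_j .
$$

On the ball of radius $R_T$, the field $F$ has a Lipschitz constant $\Lambda$ independent of $N$ and $p$. Moreover, $|h_{i+1}-h_i|\le R_T/p$. The difference $\psi=z_{i+1}-z_i$ therefore obeys

$$
|\dot\psi|\le\Lambda|\psi|+\varepsilon\|\mathbf\Phi\|R_T/p .
$$

Apply Gronwall's inequality forward and backward in time. With $C_0=\varepsilon\|\mathbf\Phi\|R_TTe^{\Lambda T}$, we get

$$
e^{-\Lambda T}|\psi(0)|-\frac{C_0}p\le|\psi(t)|\le e^{\Lambda T}|\psi(0)|+\frac{C_0}p .
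$$

Here $|\psi(0)|$ is $0$ for equal signs and $2\sqrt2$ for opposite signs.

Let $c_0=2\sqrt2\,e^{-\Lambda T}$ and $p\ge2C_0/c_0$. Across a sign change, $|\psi(t)|\ge c_0/2$. There is at least one sign change, so $c_0/4\le\max_j|z_j(t)|\le R_T$. The stated bounds follow with $C=2C_0/c_0$ and $\delta=c_0/(5R_T)<1/2$.

Finally, $\kappa\sqrt N\le p<N/2$ forces $\sqrt N>2\kappa$. For $\kappa$ large enough we thus have both $p\ge2C_0/c_0$ and

$$
\frac{\delta}{\max\{C/p,\,2^{-n}\}}\ge2^{n/2+1}.
$$

Condition (S) then follows from (7). ∎
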